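\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand\dlog{\operatorname{dlog}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\CC{\mathbb{C}}
\newcommand\ml{\mathcal{L}}
\newcommand\uL{\underline{\mathcal{L}}}
\newcommand\me{\mathcal{E}}
\newcommand\tpi{2\pi\sqrt{-1}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Hyperplane arrangements and the residue formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belkale, Brosnan and Mukhopadhyay proved that the contravariant form of a
weighted hyperplane arrangement represents the map from compactly supported to
ordinary twisted cohomology, as well as a logarithmic refinement of this map.
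We give a short proof of their theorem, for all arrangements and all complex
weights. It consists of applying the Poincar\'e--Lelong formula once for each
coordinate.
\end{abstract}
\maketitle

\section{Introduction}
Fix a weighted arrangement of affine hyperplanes in $\CC^M$, that is,
\begin{enumerate}
\item[(a)] polynomials $f_1,\dots,f_r$ of degree one on $\CC^M$, and
\item[(b)] weights $a=(a_1,\dots,a_r)\in\CC^r$.
\end{enumerate}
On the open set $U$ where no $f_i$ vanishes, put
$$\omega_i=\dlog f_i=\frac{df_i}{f_i},\qquad \eta=\sum_{i=1}^r a_i\omega_i .$$
The holomorphic functions killed by $d+\eta$ form a local system $\ml(a)$ on $U$.
For $I=\{i_1<\dots<i_k\}$ write $a_I=a_{i_1}\cdots a_{i_k}$ and
$\omega_I=\omega_{i_1}\wedge\dots\wedge\omega_{i_k}$. Superscripts $(1)$ and $(2)$
denote pullback from the two factors of a product. We are concerned with the
following form on $U\times U$, where $\epsilon=(-1)^{M(M-1)/2}$:
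\begin{equation}\label{S}
S=\sum_{|I|=M}\ \prod_{i\in I}\bigl(a_i\,\omega_i^{(1)}\wedge\omega_i^{(2)}\bigr)
 =\epsilon\sum_{|I|=M}a_I\,\omega_I^{(1)}\wedge\omega_I^{(2)} .
\end{equation}

\subsection{The case of compact supports}
Belkale, Brosnan and Mukhopadhyay showed that $(\tpi)^{-M}S$ represents the map
$H^M_c(U,\ml(a))\to H^M(U,\ml(a))$ which forgets supports
\cite[Theorem 4, Remarks 6 and 50]{BBM}. In terms of differential forms, their
result reads as follows.

\begin{theorem}\label{compact}
Let $u$ be a smooth $M$-form on $U$ with compact support and $(d+\eta)u=0$. Then
in $H^M(U,\ml(a))$,
\begin{equation}\label{formula}
[u]=\frac{\epsilon}{(\tpi)^M}\sum_{|I|=M}a_I\Bigl(\int_U u\wedge\omega_I\Bigr)[\omega_I].
\end{equation}
\end{theorem}

\subsection{The logarithmic case}
The main theorem of \cite{BBM} refines Theorem \ref{compact}. Choose a smooth
projective variety $P$ containing $U$ as the complement of a normal crossing
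divisor $E$, and consider the complex of analytic sheaves
$$\uL(a)=(\Omega_P^{\bullet}(\log E),d+\eta).$$
Its hypercohomology is the Aomoto cohomology of the arrangement, which agrees with
$H^\bullet(U,\ml(a))$ for small weights \cite{ESV}. For arbitrary weights it was
described topologically by Looijenga \cite[Proposition 4.2]{L1}. Neither fact is
used below.

Write $D$ for Verdier duality. There is exactly one morphism
\begin{equation}\label{alpha}
\alpha:D(\uL(-a))[-2M]\to\uL(a)
\end{equation}
in the derived category of $P$ whose restriction to $U$ is the identity of
$\ml(a)$ (Lemma \ref{unique}). In particular $\alpha$ is the morphism (39) of
\cite{BBM}, which is built from the maps $j_!\to Rj_*$ along components of $E$.
In degree $M$ it induces a linear map $H^M(P,\uL(-a))^*\to H^M(P,\uL(a))$, or
equivalently a class
$$\Sigma\in H^M(P,\uL(a))\otimes H^M(P,\uL(-a))\subseteq
H^{2M}(P\times P,\uL(a)\boxtimes\uL(-a)).$$

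\begin{theorem}[{\cite[Theorem 48]{BBM}}]\label{main}
For every arrangement, every $a\in\CC^r$ and every choice of $P$,
$$\Sigma=(\tpi)^{-M}[S].$$
\end{theorem}

Our sign conventions are fixed in Section \ref{duality}; other conventions may
change the sign of the constant. Theorem \ref{main} is the topological input in
the description of tensor product invariants by the cohomology of arrangements
\cite{L2,BBM}, on which the motivic KZ local systems of \cite{BFM} are based. Our
purpose is to give a simpler proof of it.

\subsection{The form $S$ and earlier work}
The form $S$ is the contravariant form of Schechtman and Varchenko
\cite[Section 3]{SV}. For nonresonant weights, Lam \cite{Lam} computes the
intersection pairing of Cho and Matsumoto \cite{CM} on a wonderful
compactification and relates it to the contravariant form. Theorem \ref{main}
allows resonant weights as well.

The proof in \cite{BBM} lifts both $\Sigma$ and $[S]$ to cohomology with supports
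on the diagonal, and shows that this group is one dimensional. The lift of $[S]$
is a \v{C}ech cocycle in a mapping cone on a functorial resolution of $P\times P$.
It is carried back to $P\times P$ by a comparison of compactifications, and is
shown to be non-zero by a Grothendieck residue.

We keep from \cite{BBM} the idea that $S$ is a class of the diagonal, the
analogues of $S$ in lower degree, and the use of differences of coordinates. But
we construct no lift. Instead we integrate $S$ against a closed test form:
\begin{itemize}
\item The diagonal is joined to $U\times U$ by a flag of linear sections
$X_0\subset\dots\subset X_M$.
\item The form $S$ is $\Theta^M/M!$ for a two-form $\Theta$, and the binomial
theorem relates $\Theta^k$ to $\Theta^{k-1}$ on $X_k$ (Proposition \ref{identity}).
\item The residue formula then moves the integral from $X_k$ to $X_{k-1}$, with a
factor $\tpi$ at each step (Proposition \ref{diagonal}).
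\end{itemize}
Apart from basic sheaf theory, we use the Dolbeault lemma, duality for logarithmic
de Rham complexes, the Poincar\'e--Lelong formula, and the existence of a
resolution of singularities. None of these involves arrangements, and no result of
\cite{BBM} is assumed.

\section{The morphism $\alpha$}
This section translates Theorem \ref{main} into a statement about smooth forms.
Near a point of $E$ we always use coordinates $z_1,\dots,z_M$, centered at that
point, in which $E=\{z_1\cdots z_s=0\}$. Put
$$\uL_0(a)=(\Omega_P^{\bullet}(\log E)(-E),d+\eta)\subseteq\uL(a).$$

\subsection{Test forms}
Let $\me^{0,q}$ be the sheaf of smooth $(0,q)$-forms on $P$, and set
$$\me^n_{\log}=\bigoplus_{p+q=n}\Omega^p_P(\log E)\otimes_{\mathcal{O}_P}\me^{0,q},
\qquad \me^n_0=\mathcal{O}_P(-E)\cdot\me^n_{\log}.$$
By the Dolbeault lemma, $(\me^\bullet_{\log},d+\eta)$ and $(\me^\bullet_0,d+\eta)$
are fine resolutions of $\uL(a)$ and $\uL_0(a)$, so their global sections compute
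hypercohomology. We call the global sections of $\me_0^\bullet$ \emph{test forms}.
They include the smooth forms with compact support in $U$. The product of a test
form with a global section of $\me^\bullet_{\log}$, for instance with $\omega_I$,
is again a test form.

\begin{lemma}\label{boundary}
A test form is smooth on $P$. Its pullback under a holomorphic map from a complex
manifold to $P$ is zero if the image of the map lies in $E$.
\end{lemma}
\begin{proof}
Locally the form is $z_1\cdots z_s$ times a combination, with smooth coefficients,
of products of the $\dlog z_j$ ($j\le s$), the $dz_j$ ($j>s$) and the $d\bar z_j$.
Each term is thus smooth, and contains $z_j$ or $dz_j$ as a factor for every
$j\le s$. Under a holomorphic map into $E$, locally one of these $z_j$ pulls back
to zero.
\end{proof}

\subsection{Duality}\label{duality}
We use the duality theorem of Esnault and Viehweg
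\cite[Appendix A, Proposition (A.2)]{EV}, which holds for any integrable
connection with logarithmic poles along a normal crossing divisor. In our case it
says that the exterior product
$$\uL_0(a)\otimes_\CC\uL(-a)\to(\Omega_P^\bullet,d)\simeq\CC_P$$
is a perfect pairing of constructible complexes: it identifies each factor with
the image of the other under $R\mathcal{H}om(-,\CC_P)=D(-)[-2M]$. Since $P$ is
compact, it follows that
\begin{equation}\label{pairing}
H^M(P,\uL_0(a))\times H^M(P,\uL(-a))\to\CC,\qquad
\langle[u],[w]\rangle=\int_P u\wedge w,
\end{equation}
is a perfect pairing. To fix signs, we let
$[\sigma]\otimes[\tau]\in H^M(P,\uL(a))\otimes H^M(P,\uL(-a))$ correspond to the
linear map $[u]\mapsto\langle[u],[\tau]\rangle[\sigma]$, and to the class of
$\sigma^{(1)}\wedge\tau^{(2)}$ on $P\times P$.

The next statement is \cite[Lemma 40 and Remark 43]{BBM}. We prove it directly,
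with the usual homotopy for logarithmic complexes (compare \cite[Lemma 23]{BBM}).

\begin{lemma}\label{unique}
The inclusion of $\uL_0(a)=D(\uL(-a))[-2M]$ in $\uL(a)$ is the only morphism
between these objects of the derived category which is the identity over $U$.
\end{lemma}
\begin{proof}
Put $G=\uL_0(a)\otimes_\CC\uL_0(-a)$. Duality gives
$\Hom(\uL_0(a),\uL(a))=\Hom(G,\CC_P)$, compatibly with restriction to $U$. It is
enough to show that the stalks of $G$ along $E$ are acyclic. Indeed $G$ is then
the extension by zero of $G|_U$, so that $\Hom(G,\CC_P)=\Hom(G|_U,\CC_U)$.

Near a point of $E$ we have $\eta=\sum_{j\le s}b_j\dlog z_j+dg$, with $b_j\in\CC$
and $g$ holomorphic. Multiplying sections of $\uL_0(\pm a)$ by $e^{\pm g}$, we may
assume $g=0$. Choose the sign so that $\operatorname{Re}(\pm b_1)\ge0$, and let
$\iota$ be contraction with $z_1\partial/\partial z_1$. By Cartan's formula,
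$(d\pm\eta)\iota+\iota(d\pm\eta)$ acts on coefficients in the logarithmic frame as
$z_1\partial/\partial z_1\pm b_1$. It multiplies a monomial of degree $m$ in $z_1$
by $m\pm b_1$. In $\uL_0(\pm a)$ only $m\ge1$ occurs, and then $|m\pm b_1|\ge1$.
The stalk of $\uL_0(\pm a)$ therefore has a null-homotopic automorphism. So it is
acyclic, and so is the stalk of $G$.
\end{proof}

Thus $\alpha$ sends the class of a $(d+\eta)$-closed test form to the class of the
same form in $H^\bullet(P,\uL(a))$.

\section{Descent to the diagonal}
\subsection{A flag and some log forms}
For $(x,y)\in U\times U$ put $h_j=x_j-y_j$, and for $0\le k\le M$ let
$$X_k=\{h_{k+1}=\dots=h_M=0\}\subseteq U\times U.$$
Then $X_0$ is the diagonal and $X_M=U\times U$. Each $X_k$ is a dense open subset
of a linear space of dimension $M+k$, and for $k\geq 1$ the divisor of $h_k$ on
$X_k$ is $X_{k-1}$. Set
$$\xi=\eta^{(1)}-\eta^{(2)},\qquad
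\Theta=\sum_{i=1}^r a_i\,\omega_i^{(1)}\wedge\omega_i^{(2)},\qquad
S_k=\frac{\Theta^k}{k!}.$$
The summands of $\Theta$ commute and have square zero, so $S_M=S$. Also $S_0=1$.

\begin{proposition}\label{identity}
For $1\le k\le M$, the following equality of rational forms holds on $X_k$:
$$S_k=\xi\wedge\dlog h_k\wedge S_{k-1}.$$
\end{proposition}
The proof is in Section \ref{proofidentity}.

\subsection{The residue formula}
Let $h$ be a non-zero rational function on a smooth connected projective variety
$Y$ of dimension $n$, and let $\psi$ be a smooth $(2n-2)$-form on $Y$. Then
$\dlog h$ is integrable, and
\begin{equation}\label{PL}
\int_Y\dlog h\wedge d\psi=\tpi\sum_Z\operatorname{ord}_Z(h)\int_Z\psi .
\end{equation}
Here $Z$ runs over the prime divisors of $Y$, and the integral over $Z$ is taken
on its smooth locus. Since $\dlog h=\partial\log|h|^2$, this is the
Poincar\'e--Lelong formula \cite[p.~388]{GH}.

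\begin{proposition}\label{diagonal}
Let $u$ and $v$ be test forms of degree $M$ with $(d+\eta)u=0$ and $(d-\eta)v=0$.
Then
$$\int_{U\times U}S\wedge u^{(1)}\wedge v^{(2)}=(\tpi)^M\int_U u\wedge v .$$
\end{proposition}
\begin{proof}
Put $\psi_k=S_k\wedge u^{(1)}\wedge v^{(2)}$, a form of degree $2(M+k)$. The two
integrals in the statement are $\int_{X_M}\psi_M$ and $\int_{X_0}\psi_0$, so it
suffices to prove
\begin{equation}\label{step}
\int_{X_k}\psi_k=\tpi\int_{X_{k-1}}\psi_{k-1}\qquad(1\le k\le M).
\end{equation}

Since $S_{k-1}$ is closed and of even degree, the equations for $u$ and $v$ give
$d\psi_{k-1}=-\xi\wedge\psi_{k-1}$. By Proposition \ref{identity}, on
$X_k-X_{k-1}$ we therefore have
\begin{equation}\label{exact}
\psi_k=\xi\wedge\dlog h_k\wedge\psi_{k-1}=\dlog h_k\wedge d\psi_{k-1}.
\end{equation}

Let $Y$ be a projective resolution of the closure of $X_k$ in $P\times P$ which is
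an isomorphism over $X_k$ \cite{Hir}. The form $\psi_{k-1}$ is a linear combination
of the products of test forms
$(\omega_I\wedge u)^{(1)}\wedge(\omega_I\wedge v)^{(2)}$, $|I|=k-1$. By Lemma
\ref{boundary} it is smooth on $P\times P$, and so pulls back to a smooth form on
$Y$. Apply \eqref{PL} to this form and $h=h_k$. By \eqref{exact}, the left side is
$\int_{X_k}\psi_k$.

On the right side, the closure of $X_{k-1}$ occurs with multiplicity one. Every
other component $Z$ of the divisor of $h_k$ lies in $Y-X_k$. As $X_k$ is closed in
$U\times U$, such a $Z$ maps into $E\times P$ or into $P\times E$, and
$\psi_{k-1}$ pulls back to zero on it by Lemma \ref{boundary}. This proves
\eqref{step}.
\end{proof}

\section{Proof of Theorems \ref{compact} and \ref{main}}
Represent a class in $H^M(P,\uL_0(a))$ by a test form $u$, and put
$$w=\frac{\epsilon}{(\tpi)^M}\sum_{|I|=M}a_I\Bigl(\int_U u\wedge\omega_I\Bigr)\omega_I .$$
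The $\omega_I$ in this sum are holomorphic logarithmic forms of top degree, so they
are closed for both $d+\eta$ and $d-\eta$. Let $v$ be any test form of degree $M$
with $(d-\eta)v=0$. Since $S$ has even degree, \eqref{S} gives
$$S\wedge u^{(1)}\wedge v^{(2)}=u^{(1)}\wedge S\wedge v^{(2)}
=\epsilon\sum_{|I|=M}a_I\,(u\wedge\omega_I)^{(1)}\wedge(\omega_I\wedge v)^{(2)}.$$
By Fubini's theorem, Proposition \ref{diagonal} now says that
$\int_U w\wedge v=\int_U u\wedge v$. The pairing \eqref{pairing} for the weights
$-a$ is perfect, so $[u]=[w]$ in $H^M(P,\uL(a))$.

Taking $u$ with compact support in $U$ and restricting this equality to $U$ proves
Theorem \ref{compact}. For general $u$, Lemma \ref{unique} turns the equality into
$\alpha[u]=[w]$. With the conventions of Section \ref{duality}, this means that
$$\Sigma=\frac{\epsilon}{(\tpi)^M}\sum_{|I|=M}a_I\,[\omega_I]\otimes[\omega_I]
=(\tpi)^{-M}[S],$$
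which is Theorem \ref{main}.\qed

\section{Proof of Proposition \ref{identity}}\label{proofidentity}
We compute with rational forms on $X_k$. Because $f_i$ has degree one, the function
$g_i=f_i^{(1)}-f_i^{(2)}$ on $X_k$ is a linear combination of $h_1,\dots,h_k$ with
constant coefficients. If $g_i$ is identically zero, then
$\omega_i^{(1)}=\omega_i^{(2)}$ on $X_k$, and the index $i$ contributes to neither
$\Theta$ nor $\xi$. Discard these indices. For the others, apply the identity
\begin{equation}\label{arnold}
\frac{ds}{s}\wedge\frac{dt}{t}
=\Bigl(\frac{ds}{s}-\frac{dt}{t}\Bigr)\wedge\frac{ds-dt}{s-t}
\end{equation}
with $s=f_i^{(1)}$ and $t=f_i^{(2)}$. Summing with the weights $a_i$, we get
$$\Theta-\xi\wedge\dlog h_k
=\sum_i a_i\bigl(\omega_i^{(1)}-\omega_i^{(2)}\bigr)\wedge\dlog(g_i/h_k).$$
Each $g_i/h_k$ is a function of the $k-1$ ratios $h_1/h_k,\dots,h_{k-1}/h_k$.
Hence any product of $k$ of the forms $\dlog(g_i/h_k)$ is zero, and the $k$-th
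power of the right side vanishes. The two-form $\xi\wedge\dlog h_k$ has square
zero, so the binomial theorem gives
$$0=(\Theta-\xi\wedge\dlog h_k)^k=\Theta^k-k\,\xi\wedge\dlog h_k\wedge\Theta^{k-1}.$$
Dividing by $k!$ finishes the proof.\qed

\begin{remark}
Proposition \ref{identity} can also be obtained from \cite[Proposition 80]{BBM} by
taking residues along $h_{k+1}=\dots=h_M=0$. The proof given there also rests on
\eqref{arnold}, and proceeds by comparing the coefficients of each monomial in the
weights.
\end{remark}

\begin{thebibliography}{BBM}

\bibitem[BBM]{BBM} P.~Belkale, P.~Brosnan and S.~Mukhopadhyay,
\emph{Hyperplane arrangements and tensor product invariants},
Michigan Math. J. \textbf{68} (2019), 801--829.
Numbered references are to the preprint, arXiv:1611.01861.

\bibitem[BFM]{BFM} P.~Belkale, N.~Fakhruddin and S.~Mukhopadhyay,
\emph{Motivic factorisation of KZ local systems and deformations of representation
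and fusion rings}, arXiv:2309.16993.

\bibitem[CM]{CM} K.~Cho and K.~Matsumoto,
\emph{Intersection theory for twisted cohomologies and twisted Riemann's period
relations I}, Nagoya Math. J. \textbf{139} (1995), 67--86.

\bibitem[ESV]{ESV} H.~Esnault, V.~Schechtman and E.~Viehweg,
\emph{Cohomology of local systems on the complement of hyperplanes},
Invent. Math. \textbf{109} (1992), 557--561.

\bibitem[EV]{EV} H.~Esnault and E.~Viehweg,
\emph{Logarithmic de Rham complexes and vanishing theorems},
Invent. Math. \textbf{86} (1986), 161--194.

\bibitem[GH]{GH} P.~Griffiths and J.~Harris,
\emph{Principles of algebraic geometry}, Wiley, New York, 1978.

\bibitem[Hir]{Hir} H.~Hironaka,
\emph{Resolution of singularities of an algebraic variety over a field of
characteristic zero I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--203, 205--326.

\bibitem[Lam]{Lam} T.~Lam, \emph{Matroids and amplitudes}, arXiv:2412.06705.

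\bibitem[L1]{L1} E.~Looijenga,
\emph{Arrangements, KZ systems and Lie algebra homology},
Singularity theory (Liverpool, 1996), London Math. Soc. Lecture Note Ser.
\textbf{263}, Cambridge Univ. Press, 1999, 109--130.

\bibitem[L2]{L2} E.~Looijenga,
\emph{The KZ system via polydifferentials},
Arrangements of hyperplanes (Sapporo, 2009), Adv. Stud. Pure Math. \textbf{62},
Math. Soc. Japan, 2012, 189--231.

\bibitem[SV]{SV} V.~Schechtman and A.~Varchenko,
\emph{Arrangements of hyperplanes and Lie algebra homology},
Invent. Math. \textbf{106} (1991), 139--194.

\end{thebibliography}
\end{document}
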